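\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MST}{\mathrm{MST}}

\title{Fault-Tolerant Light $(1+\eps)$-Spanners\\ with Optimally Few Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in the plane, let $\eps\in(0,1)$, and let $k\ge1$ be an integer. We construct a $(1+\eps)$-spanner for $S$ that tolerates the failure of any $k-1$ vertices, has $O(k^2/\eps^{5/2})$ crossings on each edge and $O(k^3n/\eps^3)$ crossings in total, and has maximum degree $O(k/\eps)$ and lightness $O(k^2/\eps^2)$. All four bounds are optimal in both $k$ and $\eps$. For $k=1$, the lengths of crossing edges differ by a factor of at most $\tilde O(1/\eps^{3/2})$; for $k\ge2$ no bound of this kind is possible. This strengthens a theorem of Luu and T\'oth, whose spanner has $\tilde O(1/\eps^3)$ crossings per edge and comes with no guarantee on faults, degree or weight.
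\end{abstract}

\section{Introduction}

A straight-line graph $H$ on a finite set $S\subset\mathbb R^2$ is a \emph{$t$-spanner} if any two points $a,b\in S$ are joined in $H$ by a path of length at most $t|ab|$. It is \emph{$f$-fault-tolerant} if $H-F$ is a $t$-spanner for $S\setminus F$ whenever $|F|\le f$. We write $\|H\|$ for the total edge length. The \emph{lightness} of $H$ is $\|H\|/\|\MST\|$, where $\MST$ is a minimum spanning tree of $S$. Two segments \emph{cross} if they meet transversally at a point interior to both.

For a large enough constant stretch, one spanner can be noncrossing, light and of bounded degree~\cite{BGS}. Stretch $1+\eps$ is attainable with $O(n/\eps)$ edges~\cite{Clarkson,Keil}, but it forces crossings. The greedy $(1+\eps)$-spanner has lightness $O(\eps^{-2}\log\frac1\eps)$, and $\Omega(\eps^{-2})$ is necessary~\cite{LS}. Eppstein and Khodabandeh~\cite{EK} showed that it has $O(n)$ crossings for fixed $\eps$, although a single edge may take part in linearly many of them. Bhore et al.~\cite{Bhore} raised the question of how few crossings are possible.

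Luu and T\'oth~\cite{LuuToth} were the first to bound the number of crossings per edge in terms of $\eps$ alone. Their spanner has $O(n/\eps)$ edges, $O(\eps^{-3}\log\frac1\eps)$ crossings per edge and $O(n\eps^{-4}\log\frac1\eps)$ crossings in total, and its crossing edges have length ratio $O(\eps^{-2})$. For the last three quantities they proved the lower bounds $\Omega(\eps^{-5/2})$, $\Omega(n\eps^{-3})$ and $\Omega(\eps^{-1})$.

Fault-tolerant spanners were introduced by Levcopoulos, Narasimhan and Smid~\cite{LNS}. For fixed $\eps$, Czumaj and Zhao~\cite{CZ} obtained the optimal degree $O(f)$ and lightness $O(f^2)$. Le, Solomon and Than~\cite{LST} achieved these bounds in optimal time, with additional factors $\eps^{-O(1)}$. We know of no earlier bound in terms of $f$ and $\eps$ on the number of crossings per edge in a fault-tolerant spanner.

\subsection{Our Results}

Throughout the paper, $k=f+1$.

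\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ and every integer $f\ge0$, every set of $n$ points in the plane has an $f$-fault-tolerant $(1+\eps)$-spanner $H$ such that
\begin{enumerate}[(i)]
\item every edge has $O(k^2\eps^{-5/2})$ crossings;
\item the total number of crossings is $O(k^3\eps^{-3}n)$;
\item the maximum degree is $O(k\eps^{-1})$;
\item the lightness is $O(k^2\eps^{-2})$;
\item if $f=0$, the length ratio of any two crossing edges is $O\big(\eps^{-3/2}\sqrt{\log(2/\eps)}\big)$.
\end{enumerate}
The implicit constants are absolute.
\end{theorem}

Each of (i)--(iv) is best possible for all $f\ge0$, $\eps\le1/100$ and $n\ge k\eps^{-3/2}$ (Propositions~\ref{pro:global} and~\ref{pro:local}). Thus asking for few crossings costs only a constant factor in the worst-case degree and weight, for any number of faults. Statement (v) cannot hold for $f\ge1$ (Proposition~\ref{pro:ratio}). We do not prove that the bound in (v) is tight.

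\subsection{Empty Region Property}

The idea of protecting each edge by an empty convex region with rounded ends is due to Luu and T\'oth~\cite{LuuToth}. They use it to show that crossing edges have comparable lengths, so that few length classes have to be counted. With faults, the regions cannot be empty and the lengths cannot be comparable.

Our regions are ellipses that contain fewer than $k$ points. Each of them covers a thin rhombus around its edge, as in the diamond property of Das and Joseph~\cite{DJ}. Because the rhombus extends to \emph{both} sides of the edge, we can count the edges passing near a given point over all length scales at once (Lemma~\ref{lem:density}). This count resembles the lankiness of Le and Than~\cite{LeThan}, and it replaces the bound on the length ratio.

\subsection{Technical Highlights}

The spanner is a union $H=A\cup B$. The graph $A$ consists of edges protected as above. In each class of nearly identical edges we keep a complete bipartite graph on at most $k+k$ vertices, a familiar device for fault tolerance~\cite{CLNS}.

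Such edges do not suffice on a very flat fractal curve. There, no long chord has enough free space on both sides, yet small detours accumulate over many scales. The graph $B$ repairs this. It consists of Delaunay edges, selected whenever the accumulated detour reaches $\Theta(\eps)$, in the spirit of the pruning of Levcopoulos and Lingas~\cite{LL}. Its edges have no backups. The key step (Lemma~\ref{lem:chain}) shows that they need none, since it is enough to route a constant fraction of each distance along spanner edges. In most places the number of nearby faults decreases in proportion to the scale. We may therefore use thinner and thinner rhombi that tolerate fewer and fewer faults, until no fault is near and $B$ takes over. The costs of these levels form a geometric series.

We bound the weight of $A$ by the traveling salesman theorem of Jones~\cite{Jones}. That theorem has been used before to bound the length of shortcuts, for instance by Azzam and Schul~\cite{AS}.

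\section{Lower Bounds}

The first two constructions are those of~\cite[Section~2]{LuuToth}, with points replaced by clusters.

Let $\mathcal E_{ab}=\{c:|ac|+|cb|\le(1+\eps)|ab|\}$. If $\mathcal E_{ab}$ contains at most $f$ points besides $a$ and $b$, then $ab$ is \emph{forced}: it is an edge of every $f$-fault-tolerant $(1+\eps)$-spanner. To \emph{blow up} a set, replace each point by $m=\lceil k/2\rceil$ points very close to it. Since $2m-2\le f$, a pair whose ellipse contained no other point gives rise to $m^2$ forced edges.

Consider two horizontal rows at distance $h$, each with points at spacing $4\eps h$. Let $a,b$ lie in different rows, with horizontal offset at most $h/2$. If $c\ne a$ is in the row of $a$, then projecting onto $ab$ gives
\[
|ac|+|cb|\ge|ab|+(1-1/\sqrt5)|ac|>(1+\eps)|ab|.
\]
By symmetry, $\mathcal E_{ab}$ contains no other point of either row.

\begin{proposition}\label{pro:global}
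For $\eps\le1/100$ and $n\ge k/\eps$, there is an $n$-point set on which every $f$-fault-tolerant $(1+\eps)$-spanner has $\Omega(k^3\eps^{-3}n)$ crossings, maximum degree $\Omega(k/\eps)$ and lightness $\Omega(k^2/\eps^2)$.
\end{proposition}
\begin{proof}
Take two vertically aligned rows with $h=1$ and $N=\lfloor1/(8\eps)\rfloor+1$ points each, and blow them up. A complete bipartite graph $K_{mN,mN}$ is forced. Its edges have length $\Theta(1)$ and at least $\binom N2^2m^4$ crossings, and the points have a spanning tree of length $O(1)$. Line up $\lfloor n/(2mN)\rfloor$ copies at spacing $10$, followed by a tiny cluster of the remaining points.
\end{proof}

\begin{proposition}\label{pro:local}
For $\eps\le1/100$ and $n\ge k\eps^{-3/2}$, there is an $n$-point set on which every $f$-fault-tolerant $(1+\eps)$-spanner has an edge with $\Omega(k^2\eps^{-5/2})$ crossings.
\end{proposition}
\begin{proof}
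Take $p=(-\frac12,0)$, $q=(\frac12,0)$ and two aligned rows on the lines $y=\pm\sqrt\eps$, filling the range $|x|\le\frac14$. The ellipse $\mathcal E_{pq}$ misses both rows. There are $\Omega(\eps^{-3/2}\cdot\eps^{-1})$ pairs $ab$ between the rows with offset at most $\sqrt\eps$. Each crosses $pq$, and its ellipse misses $p$ and $q$ because $(1+\eps)|ab|<\frac14$. Blow up this set and place the remaining points far away.
\end{proof}

\begin{proposition}\label{pro:ratio}
Let $f\ge1$ and $\eps\le1/100$, and let $n\ge8$ be even. Every $f$-fault-tolerant $(1+\eps)$-spanner for a regular $n$-gon has two crossing edges with length ratio $\Omega(n)$.
\end{proposition}
\begin{proof}
Let the vertices $p_1,\dots,p_n$ lie on the unit circle. Each edge $p_{i-1}p_{i+1}$ is forced, since $p_i$ is the only other vertex in its ellipse. A chord of length at most $1$ is at least $3/\pi$ times as long as its arc. Hence a path of such chords between antipodal vertices has length at least $3$. So some edge $p_ip_j$ is longer than $1$, and it crosses $p_{i-1}p_{i+1}$.
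\end{proof}

\section{Spanner Construction}

We assume that no three points of $S$ are collinear and no four are cocircular. Otherwise, apply the construction with $\eps/2$ to a small generic perturbation of $S$. Every crossing survives a sufficiently small perturbation, and lengths change by a factor arbitrarily close to $1$.

Let $\delta=c_0\sqrt\eps$, where $c_0$ is a small absolute constant. Implicit constants in bounds stated in terms of $\delta$ do not depend on $c_0$, and we use freely that $\delta$ is small. Put $\theta=100\delta$ and $J=\lceil\log_4k\rceil$. For $0\le j\le J$, put
\[
k_j=\lceil4^{-j}k\rceil,\qquad \eta_j=\frac{2^{-j}\delta}{\sqrt{\log(1/\delta)}},\qquad \tau_j=2^{-j}\delta^2 .
\]
The ratio $\tau_j/\eta_j$ is as small as we please, and
\begin{equation}\label{eq:geometric}
k_j/\tau_j=O(2^{-j}k\delta^{-2}).
\end{equation}
Disks and ellipses are closed regions. A point $x$ \emph{sees} a segment $cd$ at the angle $\angle cxd$. We denote by $\Diamond_\eta(ab)$ the closed rhombus with one diagonal $ab$ and the other of length $\eta|ab|$.

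\subsection{Shields}

A \emph{$\delta$-ellipse} is an ellipse whose minor axis is at least $\delta$ times its major axis; disks are included. A \emph{shield} of a segment $e$ at its endpoint $a$ is a $\delta$-ellipse that contains the subsegment of $e$ of length $0.8|e|$ starting at $a$.

Let $D$ be a disk of radius $r$ and let $x\in D$. A segment $g$ with $|g|\le r$ \emph{cuts off} $x$ from $D$ if it has no endpoint in $\inte D$ and crosses the segment from $x$ to the center of $D$. In that case $x$ lies in the minor cap bounded by the chord $g\cap D$. Hence $x$ sees $g$ at an angle of at least $\pi-|g|/r$.

\begin{lemma}\label{lem:cap}
Let $R$ be a shield of $e$ at $a$. There is a disk $D\subset R$ of radius $\delta^2|e|/3$ such that the following hold for every segment $g$ that crosses $e$ in the half incident to $a$ and has no endpoint in $\inte R$.
\begin{enumerate}[(a)]
\item If $|g|\le\delta|e|/10$, then $\dist(a,g)\le|g|^2/(\delta^2|e|)$.
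\item If $|g|\le\delta^2|e|/10$, then $g$ cuts off $a$ from $D$. In particular, $a$ sees $g$ at an angle of at least $\pi-3|g|/(\delta^2|e|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The major semiaxis $M$ of $R$ is at least $0.4|e|$. Stretch the plane along the minor axis so that $R$ becomes a disk of radius $M$. The chord $g\cap R$ gets length $\ell\le|g|/\delta$, and its minor cap lies within distance $\ell^2/(4M)$ of it. Undoing the stretch increases no distance. So one of the two pieces into which $g$ cuts $R$ lies within distance $|g|^2/(\delta^2|e|)\le|e|/100$ of $g$.

The chord separates $a$ from the point of $e$ at distance $0.8|e|$ from $a$. That point is at least $0.3|e|-|g|>|e|/100$ away from $g$. Hence $a$ is in the small piece, which proves (a).

The radius of curvature of $\partial R$ is at least $\delta^2M$, so $R$ is a union of disks of radius $r=\delta^2|e|/3$. Let $D$ be one that contains $a$. In case (b), the small piece lies within distance $0.11\delta^2|e|<r$ of an endpoint of $g$, and this endpoint is not in $\inte D$. So the center of $D$ lies in the other piece.
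\end{proof}

\subsection{The Graph $A$}

An ordered pair $ab$ of points of $S$, with \emph{tail} $a$ and \emph{head} $b$, is a \emph{$j$-candidate} if some $\delta$-ellipse contains $\Diamond_{\eta_j}(ab)$ and has fewer than $k_j$ points of $S$ in its interior.

\paragraph{Construction.}
Fix $j$ and a set of $\lceil2\pi/\tau_j\rceil$ equally spaced directions. For each of these directions $u$ and each integer power $L$ of $2$, tile the plane with $(L/100)\times(\tau_jL)$ rectangular \emph{cells} whose long sides are parallel to $u$. A $j$-candidate $ab$ has \emph{type} $(L,u)$ if $L\le|ab|<2L$ and $u$ is the direction nearest to $\overrightarrow{ab}$. Its \emph{key} consists of its type and the two cells containing $a$ and $b$. Ties are broken arbitrarily.

For each key, consider the tails and the heads of all $j$-candidates with that key. Retain the $k_j$ tails with the largest $u$-coordinates and the $k_j$ heads with the smallest $u$-coordinates, or all of them if there are fewer. Join every retained tail to every retained head. Let $A_j$ be the set of edges so obtained, and let $A=\bigcup_jA_j$.

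Each edge of $A_j$ takes its type and orientation from one key that produced it. An edge of type $(L,u)$ has length in $[0.98L,2.02L]$ and makes an angle of at most $3\tau_j$ with $u$. The type and the cell of one endpoint leave $O(1)$ choices for the other cell. This gives the following \emph{packing property}.

\begin{quote}
(P) Each point of $S$ is incident to $O(k_j)$ edges of $A_j$ of type $(L,u)$. A rectangle of length $O(L)$ in direction $u$ and of width $\omega$ meets $O\big(k_j^2(1+\omega/(\tau_jL))\big)$ such edges.
\end{quote}

\begin{lemma}\label{lem:shield}
Every edge $g=ab$ of $A_j$ has shields $R_a$ and $R_b$ at its endpoints, each with fewer than $k_j$ points of $S$ in its interior, such that the following hold. Here $Z(g)=S\cap(\inte R_a\cup\inte R_b)$.
\begin{enumerate}[(a)]
\item If $q\in\Diamond_{\tau_j}(g)$ and $|qa|\le|qb|$, then $\inte R_a$ contains the open sector with apex $q$, radius $|g|/4$ and half-angle $\eta_j/20$ about the direction $\overrightarrow{ab}$. The symmetric statement holds for $R_b$.
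\item Every point of $S\setminus\{a,b\}$ that sees $g$ at an angle of at least $\pi-\eta_j/100$ is in $Z(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a candidate $ab^*$ with $b^*$ in the cell of $b$ and with the key that produced $g$. Let $R_a$ be its ellipse. The rhombus $\Diamond_{\eta_j}(ab^*)$ contains the sector at $a$ of radius $0.9|ab^*|$ and half-angle $\eta_j/10$ about $\overrightarrow{ab^*}$. We have $|ab^*|\ge0.98|g|$ and $\angle bab^*\le4\tau_j$. So $R_a$ contains the sector at $a$ of radius $0.8|g|$ and half-angle $\eta_j/20$ about $\overrightarrow{ab}$. Define $R_b$ symmetrically. Both statements follow; for (a), use the convexity of the cone and $|aq|\le0.51|g|$.
\end{proof}

\subsection{Pocket Trees}

For an ordered pair $(c,d)$, the \emph{lens} $U(c,d)$ consists of the points strictly to the left of $\overrightarrow{cd}$ that see $cd$ at an angle greater than $\pi-\theta$. Bounding the two base angles by their tangents shows that
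\begin{equation}\label{eq:lens}
U\big((0,0),(1,0)\big)\supset\{(x,y):0<y<\theta x(1-x)\}.
\end{equation}
Fix a set $P\subseteq S$. A pair $v=(c,d)$ of points of $P$ is \emph{exposed} if $U(c,d)\cap P=\emptyset$. It is \emph{bare} if $(c,d)$ and $(d,c)$ are both exposed. We identify $v$ with the directed segment $cd$.

Suppose that $v$ is exposed but not bare. Its \emph{apex} is the point $z\in P\cap U(d,c)$ that maximizes $\angle czd$. Its \emph{children} are $(c,z)$ and $(z,d)$, and its \emph{triangle} is $czd$. Define
\[
\gamma(v)=\pi-\angle czd<\theta,\qquad \mu(v)=\ln\frac{|cz|+|zd|}{|cd|}.
\]
We call $\mu(v)$ the \emph{excess} of $v$. Let $D(v)$ be the disk bounded by the circle through $c,z,d$. Its radius is $\rho(v)=|v|/(2\sin\gamma(v))$. By the choice of $z$, no point of $P\cap\inte D(v)$ lies to the right of $v$.

\begin{lemma}\label{lem:pocket}
\begin{enumerate}[(a)]
\item Let $z\in U(d,c)$. Every point of $U(c,z)\cup U(z,d)$ lies strictly inside the circle through $c,z,d$, and it is in $U(c,d)$ if it lies to the left of $\overrightarrow{cd}$. In particular, children are exposed.
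\item If a child $v'$ of $v$ is not bare, then $P\cap\inte D(v')\subset\inte D(v)$.
\item Let $v_1,\dots,v_{m+1}$ be a descending path, that is, $v_{i+1}$ is a child of $v_i$ for each $i$. The lengths strictly decrease. If $|v_i|\in(\ell/2,\ell]$ and $\gamma(v_i)\le h$ for all $i\le m$, then $\sum_{i\le m}\mu(v_i)\le2h^2$, and the angle between $v_1$ and $v_{m+1}$ is at most $8h$.
\item All descendants of $v$ lie within distance $2\theta|v|$ of $v$. If $\alpha$ is either base angle of the triangle of $v$, then $\mu(v)\le\alpha\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By symmetry, consider $y\in U(c,z)$. It lies on the same side of $cz$ as $d$ and sees $cz$ at a larger angle, so it is inside the circle. Let $\overrightarrow{cd}$ have direction $0$, and suppose that $y$ is above $cd$. Then $\overrightarrow{cy}$ and $\overrightarrow{yz}$ have directions $\phi_1>0$ and $-\phi_2<0$ with $\phi_1+\phi_2<\theta$, and $\overrightarrow{zd}$ has direction in $(0,\theta)$. So $\overrightarrow{yd}=\overrightarrow{yz}+\overrightarrow{zd}$ has direction in $(-\phi_2,0)$. Hence $y\in U(c,d)$.

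(b) The part of $D(v)$ to the right of $v'$ also lies to the right of $v$. So the apex of $v'$ is not in $\inte D(v)$. The two disks share the chord $v'$, and therefore the part of $D(v')$ to the left of $v'$ is contained in $D(v)$. The right part has no point of $P$ in its interior.

(c), (d) Let $v'$ be a child of $v$ and let $s$ be the length of its sibling. Put $\Delta=|v|-|v'|$ and $\gamma=\gamma(v)$, and let $\alpha$ be the angle between $v$ and $v'$. Projecting onto $v'$ gives $\Delta\ge s\cos\gamma\ge s/2$. The law of sines gives $\sin\alpha=s\sin\gamma/|v|$. Hence
\[
\alpha\le\frac{4\gamma\Delta}{|v|},\qquad
\mu(v)\le\frac{s(1-\cos\gamma)}{|v|}\le\min\Big\{\frac{\gamma^2\Delta}{|v|},\ \alpha\gamma\Big\}.
\]
Also, $v'$ lies within distance $s\sin\gamma\le2\gamma\Delta$ of $v$. The claims follow because the values $\Delta$ telescope along a path.
\end{proof}

To \emph{expand} a pair is to replace it by its children. Repeated expansions of $v$ produce a finite tree whose leaves form a polygonal chain between the endpoints of $v$. If $W_u$ is the total excess of the expanded pairs above a leaf $u$, then by induction
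\begin{equation}\label{eq:flow}
\sum_{\text{leaves }u}|u|\,e^{-W_u}=|v|.
\end{equation}
In particular, the chain has length at most $|v|\exp(\max_uW_u)$.

\subsection{The Graph $B$}

Here we take $P=S$. An exposed pair $v$ that is not bare is \emph{flat} if $S\cap\inte D(v)=\emptyset$. The triangle of a flat pair is a Delaunay triangle of $S$. Conversely, suppose that a point $x\in S$ sees a Delaunay edge at an angle greater than $\pi-\theta$. Then the edge, oriented to have $x$ on its right, is flat.

By Lemma~\ref{lem:pocket}(b), the children of a flat pair are bare or flat. A flat pair has at most one flat parent, since the triangle of the parent is the Delaunay triangle on its left. So the flat pairs form a forest. Each point is the apex of at most two flat pairs, because apex angles exceed $2\pi/3$.

Let $\Lambda=3000/(\delta^2\eta_0)$. If $f=0$, call a flat pair \emph{blocked} when it crosses an edge of $A$ that is at least $\Lambda$ times as long. If $f\ge1$, no pair is blocked.

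\paragraph{Construction.}
Process the forest from the roots down. For a flat pair $v$, let $W(v)$ be the total excess of its proper ancestors up to and including the nearest one in $B$, or of all its proper ancestors if none is in $B$. Add $v$ to $B$ if
\[
W(v)\ge\delta^2,\qquad \gamma(v)\le\delta,\qquad\text{and $v$ is not blocked.}
\]
Our spanner is $H=A\cup B$.

No two edges of $B$ cross, and $|B|\le3n$. For $e\in B$ we use $D(e)$ as the shield at both endpoints, and put $Z(e)=\emptyset$. The selection rule has the following consequence.

\begin{quote}
(Q) A descending path of flat pairs with total excess $W$ contains at most $1+W/\delta^2$ edges of $B$. If it starts at a root, it contains at most $W/\delta^2$.
\end{quote}

\section{Stretch Analysis}

Fix $F\subset S$ with $|F|\le f$. Its elements are the \emph{faults}. Let $P=S\setminus F$. A pair $cd$ of points of $P$ is \emph{bridged} if $H-F$ has an edge $c'd'$ such that
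\[
|c'd'|\ge|cd|/2\qquad\text{and}\qquad|cc'|+|c'd'|+|d'd|\le(1+C_0\delta^2)|cd|.
\]
Here $C_0$ is a sufficiently large absolute constant.

\subsection{Bridging Candidates, Bare Pairs and Flat Pairs}

\begin{lemma}\label{lem:candidate}
Let $ab$ be a $j$-candidate with $a,b\in P$, and suppose that fewer than $k_j$ faults lie within distance $|ab|$ of $ab$. Then $H-F$ has an edge $a'b'$ with $|a'b'|\ge0.9|ab|$ and $|aa'|+|a'b'|+|b'b|\le(1+O(\delta^2))|ab|$. The hypothesis on faults always holds for $j=0$.
\end{lemma}
\begin{proof}
Consider the key of $ab$, of type $(L,u)$. If $a$ is retained, let $a'=a$. Otherwise $k_j$ tails in its cell are retained, and we let $a'$ be one that is not a fault. Choose $b'$ similarly. Then $a'b'\in A_j$, and $|a'b'|\ge|ab|-0.03L$. The chain $a,a',b',b$ is monotone in direction $u$, and it moves a total of $O(\tau_jL)$ in the perpendicular direction.
\end{proof}

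\begin{lemma}\label{lem:bare}
Every pair that is bare with respect to $P$ is bridged.
\end{lemma}
\begin{proof}
Let the pair be $c=(-1,0)$, $d=(1,0)$, and use the coordinates $(x,Y)$ with $Y=y/\delta$. By \eqref{eq:lens}, a point of $P$ in the unit disk $x^2+Y^2\le1$ satisfies $|Y|\ge50(1-x^2)\ge50Y^2$. So it has $|Y|\le1/50$ and $|x|\ge0.999$. Call it \emph{left} or \emph{right} according to the sign of $x$.

Let $D'$ be a smallest disk inside the unit disk that contains a left point $c'$ and a right point $d'$. Its interior misses $P$, for otherwise we could shrink it toward $c'$ or $d'$. Its radius is at least $0.999$, so it contains the disk of radius $0.9$ about the midpoint of $c'd'$.

In the original coordinates, $D'$ is a $\delta$-ellipse that contains $c'$, $d'$ and the disk of radius $0.9\delta$ about their midpoint. Hence it contains $\Diamond_{\eta_0}(c'd')$. All points of $S$ in its interior are faults, so $c'd'$ is a $0$-candidate.

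With $\xi=1+x(c')$ we have $|cc'|\le\sqrt{\xi^2+2\delta^2\xi}\le\xi+\delta^2$, and likewise for $|d'd|$. Also $|c'd'|\le x(d')-x(c')+\delta^2$. So the chain $c,c',d',d$ has length at most $2+3\delta^2$. Apply Lemma~\ref{lem:candidate} to $c'd'$.
\end{proof}

\begin{lemma}\label{lem:blocked}
A descending path $v_1,\dots,v_m$ of blocked pairs has total excess $O(\delta^2)$.
\end{lemma}
\begin{proof}
Here $f=0$, so $A=A_0$ and no shield has a point of $S$ in its interior. Lemma~\ref{lem:cap}(b) gives $\gamma(v_i)\le\eta_0/1000$ for all $i$. Let $e\in A$ be an edge that blocks $v_m$. We claim that every $v_i$ crosses $e$ and has $|v_i|<|e|/4$.

This is true for $v_m$. Suppose that it holds for $v_{i+1}$. By Lemma~\ref{lem:shield}(a), applied at the crossing point, $e$ and $v_{i+1}$ make an angle of at least $\eta_0/20$. A line that meets both children of $v_i$ away from the apex makes an angle of at most $\gamma(v_i)$ with $v_{i+1}$. So $e$ leaves the triangle of $v_i$ by crossing $v_i$.

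Along the minor arc of $\partial D(v_i)$, the tangent makes an angle of at most $\gamma(v_i)$ with $v_i$. Hence the line of $e$ meets this circle at an angle of at least $\eta_0/20-2\gamma(v_i)\ge\eta_0/25$. As $e$ has no endpoint in $\inte D(v_i)$, it contains a full chord, and
\[
|e|\ge2\rho(v_i)\sin(\eta_0/25)=|v_i|\,\frac{\sin(\eta_0/25)}{\sin\gamma(v_i)}>4|v_i|.
\]
This proves the claim. Lemma~\ref{lem:cap}(b) now yields $\gamma(v_i)\le\min\{\eta_0,\,10|v_i|/(\delta^2|e|)\}$ for all $i$. Summing Lemma~\ref{lem:pocket}(c) over dyadic ranges of length bounds the total excess by $O(\eta_0^2\log(1/\delta))=O(\delta^2)$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $v$ be a flat pair of $S$ with no fault within distance $2\theta|v|$. Then its endpoints are joined by a chain of bridged pairs of total length at most $(1+O(\delta^2))|v|$.
\end{lemma}
\begin{proof}
Starting from $v$ and working with respect to $S$, expand every flat pair $u$ with $u\notin B$ and $\gamma(u)\le\delta$. By Lemma~\ref{lem:pocket}(d), no fault appears as a vertex. Each leaf is an edge of $B$, a pair that is bare for $S$ and hence for $P$, or a flat pair $u$ with $\gamma(u)>\delta$. In the last case $D(u)\supset\Diamond_{\eta_0}(u)$, so $u$ is a $0$-candidate. Thus all leaves are bridged.

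Once the excess along a path of expanded pairs reaches $\delta^2$, all later expanded pairs on the path are blocked. A single excess is at most $\theta^2$. By Lemma~\ref{lem:blocked}, each path has total excess $O(\delta^2)$, and \eqref{eq:flow} completes the proof.
\end{proof}

\subsection{Graph $H-F$ is a $(1+\eps)$-spanner}

\begin{lemma}\label{lem:chain}
Let $(a,b)$ be exposed with respect to $P$. There is a polygonal chain from $a$ to $b$ with vertices in $P$ and length at most $(1+O(\delta^2))|ab|$, in which the edges of $H-F$ have total length at least $|ab|/8$.
\end{lemma}
\begin{proof}
Let $a=(0,0)$ and $b=(1,0)$. Call $x\in[\frac14,\frac34]$ \emph{good} if, for every interval $I\ni x$ of positive length, fewer than $20k|I|$ faults have their abscissa in $I$. Among the intervals violating this bound, the Vitali covering lemma finds a disjoint subfamily whose fivefold dilates cover all of them. Their union therefore has measure at most $5f/(20k)<\frac14$. So the good numbers have measure at least $\frac14$.

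Let $K$ be a large absolute constant. Starting from $(a,b)$ and working with respect to $P$, expand each pair $v$ unless one of the following holds. We assign to a leaf the first case that applies.
\begin{enumerate}[(S1)]
\item The $x$-projection of $v$ contains no good number.
\item $v$ is bare.
\item $\gamma(v)\ge\max\{4\eta_J,\ K\theta|v|^{1/3}\}$.
\item $\rho(v)\le\delta/k$.
\end{enumerate}

\paragraph{The chain of leaves.}
Every expanded pair satisfies
\[
\gamma(v)\le K\theta|v|^{1/3}+\min\{4\eta_J,\ k|v|/\delta\}.
\]
We have $\eta_J=\Theta\big(\delta/\sqrt{k\log(1/\delta)}\big)$. Sum Lemma~\ref{lem:pocket}(c) over dyadic ranges of length. Along any path from the root, the total excess is
\[
O\big(\delta^2+\eta_J^2\log(k/\delta)\big)=O(\delta^2),
\]
and the direction changes by at most
\[
O\big(\delta+\eta_J\log(k/\delta)\big)=O\big(\delta\sqrt{\log(1/\delta)}\big)<\tfrac1{10}.
\]
So the leaves form an $x$-monotone chain of length $1+O(\delta^2)$. Each apex lies below the pair it splits, so the chain lies in the halfplane $y\le0$. The projections of the leaves in cases (S2)--(S4) cover all good numbers. These leaves therefore have total length at least $\frac14$.

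It suffices to show that each such leaf $v$ can be replaced by a chain of bridged pairs of length at most $(1+O(\delta^2))|v|$. Inserting the bridging edges then gives the lemma. Case (S2) is Lemma~\ref{lem:bare}.

For the other two cases, let $\Pi=\{\frac18\le x\le\frac78,\ y\le\theta/10\}$. By Lemma~\ref{lem:pocket}(b), a point of $P\cap\inte D(v)$ is interior to the disk of the root, so it lies above the $x$-axis. It is also outside $U(a,b)$. By \eqref{eq:lens},
\begin{equation}\label{eq:safe}
P\cap\Pi\cap\inte D(v)=\emptyset.
\end{equation}

\paragraph{Case (S3).}
Write $\ell=|v|$, $\gamma=\gamma(v)$ and $M=\theta\ell/\gamma$. Then $\ell\le M\le\ell^{2/3}/K$. Take orthonormal coordinates $(X,Y)$ centered at the midpoint of $v$, with the $X$-axis along $v$. In these coordinates $D(v)=\{X^2+Y^2-2hY\le\ell^2/4\}$, where $h=\frac\ell2\cot\gamma\le\ell/(2\gamma)$. Consider the $\delta$-ellipse
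\[
E=\{X^2+\delta^{-2}Y^2-2hY\le\ell^2/4\}\subset D(v).
\]
Its major semiaxis is $\sqrt{\ell^2/4+\delta^2h^2}\le M$. It contains $v$ and the two points $(0,\pm\ell\min\{\gamma,\delta\}/8)$. So it contains $\Diamond_\eta(v)$ for every $\eta\le\min\{\gamma,\delta\}/4$.

By Lemma~\ref{lem:pocket}(c), $v$ makes an angle of $O(\theta\log(2/\ell))$ with the $x$-axis. Hence on $E$ we have
\[
y\le O\big(M\theta\log(2/\ell)\big)+2\delta M=O(\theta/K).
\]
Moreover, $E$ has diameter at most $2/K$, and its projection contains a good number. For large $K$ this gives $E\subset\Pi$. By \eqref{eq:safe}, all points of $S\cap\inte E$ are faults.

Let $j$ be the least index with $\gamma\ge4\eta_j$. Then $\eta_j\le\min\{\gamma,\delta\}/4$. Either $j=0$ or $\gamma<8\eta_j$, and in both cases $\gamma/\theta\le2^{-j}$. A fault that lies in $E$ or within distance $\ell$ of $v$ has its abscissa within $2M$ of a fixed good number. Since $\ell\le(\gamma/(K\theta))^3$, the number of these faults is less than
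\[
80kM\le80K^{-3}k(\gamma/\theta)^2\le4^{-j}k\le k_j.
\]
So $v$ is a $j$-candidate, and it is bridged by Lemma~\ref{lem:candidate}.

\paragraph{Case (S4).}
The disk $D(v)$ contains $v$ and has diameter at most $2\delta/k$, so $D(v)\subset\Pi$. A point that lies in $D(v)$ or within distance $2\theta|v|$ of $v$ has its abscissa within $3\delta/k$ of a fixed good number. Fewer than $120\delta<1$ such points are faults, so none is. By \eqref{eq:safe}, $S\cap\inte D(v)=\emptyset$. Thus $v$ is a flat pair of $S$, and Lemma~\ref{lem:flat} applies.
\end{proof}

\begin{lemma}\label{lem:stretch}
$H-F$ is a $(1+\eps)$-spanner for $P$.
\end{lemma}
\begin{proof}
We bound the distance between $s,t\in P$ by induction on $|st|$. If $(s,t)$ is bare, let $p=t$. Otherwise let $p$ be the point of $P\cap(U(s,t)\cup U(t,s))$ closest to $s$.

In the second case, Lemma~\ref{lem:pocket}(a) shows that one of the two lenses of $sp$ lies in $U(s,t)\cup st\cup U(t,s)$. The points of that lens are closer to $s$ than $p$ is. So in both cases $(s,p)$ or $(p,s)$ is exposed. Furthermore, $|sp|\le|st|$ and $|pt|<|st|$. From $|st|\ge|pt|+|sp|\cos\theta$ we get $|sp|+|pt|\le|st|+\theta^2|sp|$.

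Take the chain between $s$ and $p$ from Lemma~\ref{lem:chain}, and append $pt$. The resulting chain has length at most $|st|+C\delta^2|sp|$ for an absolute constant $C$. Its edges in $H-F$ have total length at least $|sp|/8$. Each of its other segments is shorter than $st$, so the induction hypothesis applies to it. The distance from $s$ to $t$ in $H-F$ is therefore at most
\[
(1+\eps)\big(|st|+C\delta^2|sp|\big)-\eps|sp|/8\le(1+\eps)|st|,
\]
provided that $c_0^2\le1/(16C)$.
\end{proof}

\section{Crossing Analysis}

We first bound the degree and the local density of $A$ and of $B$.

\begin{lemma}\label{lem:density}
Let $0\le j\le J$, and let $D$ be a disk of radius $\ell\ge0$.
\begin{enumerate}[(a)]
\item The maximum degree of $A_j$ is $O(k_j/\tau_j)$.
\item There are $O(k_j^2/\tau_j)$ edges $g\in A_j$ such that $|g|\ge\ell/\tau_j$ and $\Diamond_{\tau_j}(g)$ meets $D$.
\item If $\ell>0$, then $D$ meets $O(k_j^2/\tau_j^2)$ edges of $A_j$ of length at least $\ell$.
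\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), we consider only the edges whose type has a fixed direction $u$, and prove the bounds $O(k_j)$ and $O(k_j^2)$. There are $O(1/\tau_j)$ directions.

(a) Let $g$ be a longest such edge with tail $a$. By (P), $O(k_j)$ of the edges with tail $a$ have length at least $|g|/4$. The heads of the shorter ones lie in the interior of the shield of $g$ at $a$, by Lemma~\ref{lem:shield}(a). So there are fewer than $k_j$ of them. Edges with head $a$ are symmetric.

(b) For each edge $g$ to be counted, choose $q_g\in\Diamond_{\tau_j}(g)\cap D$. By symmetry, consider only the edges for which $q_g$ is at least as close to the tail as to the head. Let $g$ be a longest one. Those of length at least $|g|/5$ all pass within distance $O(\tau_j|g|)$ of $q_g$. By (P), there are $O(k_j^2)$ of them.

Now let $g'$ be one with $|g'|<|g|/5$, and let $b'$ be its head. The vector from $q_{g'}$ to $b'$ has length between $|g'|/2$ and $|g'|$, and its direction is within $O(\tau_j)$ of $u$. Also $|q_gq_{g'}|\le2\ell\le2\tau_j|g'|$. So $b'$ lies in the sector with apex $q_g$ described in Lemma~\ref{lem:shield}(a). There are fewer than $k_j$ such points $b'$. By the proof of (a), each is the head of $O(k_j)$ edges of direction $u$.

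(c) Edges of length at least $\ell/\tau_j$ are covered by (b). By (P), the number of the others is at most
\[
O(1/\tau_j)\sum_Lk_j^2\Big(1+\frac{\ell}{\tau_jL}\Big)=O(k_j^2/\tau_j^2),
\]
where $L$ ranges over the powers of $2$ in $[\ell/3,\,2\ell/\tau_j]$.
\end{proof}

\begin{lemma}\label{lem:B}
\begin{enumerate}[(a)]
\item The maximum degree of $B$ is $O(1/\delta)$.
\item Let $D$ be a disk of radius $r$ with $m$ points of $S$ in its interior, and let $x\in S\cap D$. Then $O(m+1)$ edges of $B$ of length at most $3\delta r$ cut off $x$ from $D$.
\item A disk of radius $\ell$ meets $O(1)$ edges of $B$ with length in $[\ell,2\ell]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A flat pair incident to a point $x$ has exactly one child incident to $x$. So the flat pairs at $x$ decompose into maximal descending paths. Each path starts at a root or at a child of a pair with apex $x$, and at most four are of the second kind. The angles at $x$ of the triangles involved sum to at most $2\pi$. By Lemma~\ref{lem:pocket}(d), the total excess is at most $2\pi\theta$. By (Q), the degree is at most $4+2\pi\theta/\delta^2$.

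(b) Call a Delaunay edge \emph{short} if it has length at most $3\delta r$ and cuts off $x$ from $D$. A short edge $g$ is seen from $x$ at an angle of at least $\pi-|g|/r>\pi-\theta$. So it is flat, it has $x$ on its right, and $\gamma(g)\le|g|/r$.

Walk toward $x$ along the segment from the center of $D$. After crossing $g$, we enter its triangle. Unless the apex is $x$ or lies in $\inte D$, we leave the triangle through a child of $g$, and this child is again short. Hence the short edges form descending paths, each ending at a pair whose apex is one of at most $m+1$ points. There are at most $2m+2$ such paths. Each has total excess $O(\delta^2)$, by Lemma~\ref{lem:pocket}(c) and a geometric sum. Apply (Q).

(c) Divide the edges into $O(1)$ groups according to the squares of a grid of side $\ell/100$ that contain their tails and heads. Rotate the plane so that the edges of one group run roughly horizontally, from left to right. They all cross one vertical line near their midpoints. Let $v$ be the lowest on this line. Since $\gamma(v)\le\delta$, the disk $D(v)$ has radius $r\ge|v|/(2\delta)$, and its center lies far above the group.

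Any other edge $g$ of the group meets the vertical line above $v$, in $\inte D(v)$. It has no endpoint in $\inte D(v)$ and does not cross $v$. So it separates the apex of $v$ from the center within $D(v)$. As $|g|\le1.1|v|\le3\delta r$, part (b) applies with $m=0$.
\end{proof}

By \eqref{eq:geometric} and parts (a) of the two lemmas, $H$ has maximum degree $O(k\delta^{-2})$. This proves Theorem~\ref{thm:main}(iii).

\begin{lemma}\label{lem:crossings}
Every edge of $H$ has $O(k^2\delta^{-5})$ crossings.
\end{lemma}
\begin{proof}
Let $e$ be an edge, scaled so that $|e|=1$. Since $|Z(e)|\le2k$, only $O(k^2\delta^{-2})$ edges have an endpoint in $Z(e)$. From now on we consider only the other edges $g$ that cross $e$. Lemma~\ref{lem:cap} applies to them.

Consider the edges $g$ with length in $[\ell,2\ell]$. If $\ell\le\delta/20$, then by Lemma~\ref{lem:cap}(a) they cross $e$ within distance $2\ell+4\ell^2/\delta^2$ of an endpoint of $e$. So their crossing points are covered by $O(1+\ell/\delta^2)$ disks of radius $\ell$. For larger $\ell$, all of $e$ is covered by $O(1+1/\ell)$ such disks. Summed over the dyadic ranges that cover an interval $[\ell_1,\ell_2]$, the number of disks is
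\begin{equation}\label{eq:disks}
O\big(1/\delta+\log(\ell_2/\ell_1)\big).
\end{equation}

\emph{Edges $g\in A_j$.} Those with $|g|\ge1$ meet a single unit disk. For those with $\delta^2\tau_j/10\le|g|\le1$, \eqref{eq:disks} gives $O(1/\delta+j)$ disks. Lemma~\ref{lem:density}(c) allows $O(k_j^2/\tau_j^2)$ edges per disk. If $|g|<\delta^2\tau_j/10$, then by Lemma~\ref{lem:cap}(b) an endpoint of $e$ sees $g$ at an angle of at least $\pi-\tau_j/2$. This endpoint lies in $\Diamond_{\tau_j}(g)$, so Lemma~\ref{lem:density}(b) with $\ell=0$ allows $O(k_j^2/\tau_j)$ such edges. By \eqref{eq:geometric}, the total over all levels is
\[
\sum_jO\big((1/\delta+j)\,4^{-j}k^2\delta^{-4}\big)=O(k^2\delta^{-5}).
\]

\emph{Edges $g\in B$.} These occur only if $e\notin B$, say $e\in A_j$. If $|g|\le\delta^3$, then by Lemma~\ref{lem:cap}(b), $g$ cuts off an endpoint of $e$ from one of two fixed disks of radius $\delta^2/3$. Each of these disks has fewer than $k$ points of $S$ in its interior. Lemma~\ref{lem:B}(b) allows $O(k)$ such edges.

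If $|g|\ge10/(\delta^2\tau_j)$, apply Lemma~\ref{lem:cap}(b) with the roles exchanged and with the shield $D(g)$. An endpoint of $g$ sees $e$ at an angle of at least $\pi-\tau_j$. By Lemma~\ref{lem:shield}(b) it lies in $Z(e)$, which we have excluded. The intermediate lengths contribute $O(1/\delta+\log k)$ edges, by \eqref{eq:disks} and Lemma~\ref{lem:B}(c).
\end{proof}

\begin{lemma}\label{lem:total}
$H$ has $O(k^3\delta^{-6}n)$ crossings.
\end{lemma}
\begin{proof}
Charge a crossing between two edges of $A$ to the shorter edge. By Lemma~\ref{lem:density}(c), each of the $O(k\delta^{-2}n)$ edges is charged $\sum_jO(k_j^2/\tau_j^2)=O(k^2\delta^{-4})$ times. By Lemma~\ref{lem:crossings}, the at most $3n$ edges of $B$ take part in $O(k^2\delta^{-5}n)$ crossings.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $f=0$ and two edges $e,g$ of $H$ cross, then $|e|<\Lambda|g|$.
\end{lemma}
\begin{proof}
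All sets $Z(\cdot)$ are empty. Suppose that $|e|\ge\Lambda|g|$. By Lemma~\ref{lem:cap}(b), an endpoint of $e$ sees $g$ at an angle of at least $\pi-\eta_0/1000$. If $g\in A$, this contradicts Lemma~\ref{lem:shield}(b). If $g\in B$, then $e\in A$. So $g$ is blocked, which is again a contradiction.
\end{proof}

Since $\delta=\Theta(\sqrt\eps)$ and $\Lambda=O\big(\delta^{-3}\sqrt{\log(1/\delta)}\big)$, the last three lemmas prove parts (i), (ii) and (v) of Theorem~\ref{thm:main}.

\section{Lightness Analysis}

We use two published results.
\begin{itemize}
\item \emph{Levcopoulos and Lingas}~\cite{LL}. Every finite planar point set has a $5$-spanner of length at most $3\|\MST\|$.
\item \emph{Jones}~\cite{Jones}; see also~\cite{Okikiolu}. Let $\Gamma\subset\mathbb R^2$ be compact and connected, with length $\|\Gamma\|$. For a dyadic square $Q$ of side $s(Q)$, let $3Q$ be the concentric square of side $3s(Q)$. Let $\omega(Q)$ be the least width of a closed strip containing $\Gamma\cap3Q$. Then $\sum_Q\omega(Q)^2/s(Q)=O(\|\Gamma\|)$, where the sum is over all dyadic squares.
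\end{itemize}

\begin{lemma}\label{lem:weightA}
$\|A_j\|=O(k_j^2/\tau_j^2)\,\|\MST\|$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the union of the edges of the $5$-spanner above. Assign each $g\in A_j$ to a dyadic square $Q$ that contains its tail and has side $s=s(Q)\in[5|g|,10|g|)$. Then $\Gamma\cap3Q$ contains a path between the endpoints of $g$. This path and $g$ lie in a strip of width $\omega=\omega(Q)$.

First consider the edges with $\omega\le\tau_j|g|/10$. The points of the path that project to the middle half of $g$ lie within distance $2\omega$ of $g$, and hence in $\Diamond_{\tau_j}(g)$. So this rhombus contains a part of $\Gamma$ of length at least $|g|/2$. By Lemma~\ref{lem:density}(b), each point of $\Gamma$ lies in $O(k_j^2/\tau_j)$ such rhombi. These edges therefore have total length $O(k_j^2/\tau_j)\|\Gamma\|$.

Now fix $Q$, and consider the other edges assigned to it. If there are any, then $\omega\ge\tau_js/100$. Each of them makes an angle of $O(\omega/s)$ with the strip. So their types $(L,u)$ involve $O(1)$ values of $L$ and $O(\omega/(\tau_js))$ directions $u$. For each such $u$, the part of the strip in $3Q$ fits in a rectangle of length $O(s)$ in direction $u$ and of width $O(\omega)$. By (P), there are $O\big(k_j^2\omega^2/(\tau_js)^2\big)$ such edges, and their total length is $O(k_j^2/\tau_j^2)\cdot\omega^2/s$. Sum over $Q$ and apply Jones's theorem.
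\end{proof}

\begin{lemma}\label{lem:weightB}
$\|B\|=O(\delta^{-2})\,\|\MST\|$.
\end{lemma}
\begin{proof}
The \emph{detour} of a flat pair is the total length of its children minus its own length. We first show that the detours sum to at most $2\|\MST\|$.

The Delaunay triangulation contains $\MST$. The duals of its other edges form a spanning tree of the dual graph. Rooting this tree at the outer face assigns to each triangle one of its sides, and each edge outside $\MST$ is assigned exactly once. For each triangle, take its perimeter minus twice its assigned side. These numbers are nonnegative, and their sum is at most $2\|\MST\|$. For the triangle of a flat pair, the number is at least the detour, because the pair is the longest side.

Next, let $v$ be a root of the forest or an edge of $B$. Expand $v$, and continue to expand every flat pair that is not in $B$. Over all $v$, each flat pair is expanded exactly once. Each $u\in B$ is a leaf of exactly one of these trees, and there $W_u=W(u)\ge\delta^2$. By \eqref{eq:flow}, the detours in the tree of $v$ sum to
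\[
\sum_{\text{leaves }u}|u|-|v|=\sum_{\text{leaves }u}|u|\big(1-e^{-W_u}\big)\ge\frac{\delta^2}{2}\sum_{\text{leaves }u\in B}|u|.
\]
Summing over $v$ gives $\|B\|\le4\delta^{-2}\|\MST\|$.
\end{proof}

By \eqref{eq:geometric} and Lemmas~\ref{lem:weightA} and~\ref{lem:weightB}, $\|H\|=O(k^2\delta^{-4})\|\MST\|$. This is part (iv). Together with Lemma~\ref{lem:stretch}, it completes the proof of Theorem~\ref{thm:main}.

\section{Outlook}

Theorem~\ref{thm:main} determines the worst-case number of crossings in fault-tolerant $(1+\eps)$-spanners, both per edge and in total, and attains these values together with optimal degree and lightness. Two points are not settled here. First, for $f=0$ we give no lower bound matching our bound on the length ratio. Its factor $\sqrt{\log(1/\eps)}$ pays for the $\Theta(\log(1/\eps))$ scales traversed in Lemmas~\ref{lem:blocked} and~\ref{lem:chain}. Second, we have not considered running time. It would be interesting to obtain the same guarantees in time $O(n\log n+kn)$ for fixed $\eps$, as was done in~\cite{LST} for degree and lightness alone.

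\end{document}
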